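\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\con}{\Lambda^{\rm con}(\Gamma)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[The dichotomy for coarse cocycles without a flow]{The Hopf--Tsuji--Sullivan dichotomy for coarse cocycles without a flow}
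\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hopf--Tsuji--Sullivan dichotomy of Blayac--Canary--Zhu--Zimmer for coarse cocycles of convergence groups. We show that the second moment bound on shadows, normally used to prove recurrence, also implies ergodicity, both on the boundary and on pairs of boundary points. The proof needs no flow space, ergodic theorem, covering lemma or differentiation theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hopf--Tsuji--Sullivan dichotomy says that a discrete group of hyperbolic isometries acts on pairs of boundary points either ergodically or dissipatively, and that the Poincar\'e series decides which. Since the work of Patterson~\cite{Pat76} and Sullivan~\cite{Sul79} on conformal measures, it has been extended to ${\rm CAT}(-1)$ spaces~\cite{Rob03}, to Gromov hyperbolic spaces and groups with a contracting element~\cite{BF17,CDST18,Cou23}, and to transverse subgroups of semisimple Lie groups~\cite{CZZ23,KOW23}. Blayac--Canary--Zhu--Zimmer~\cite{BCZZ24} proved a version that requires only a convergence group and a suitable pair of coarse cocycles.

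The long part of their proof is ergodicity. They prove a Vitali covering lemma and a Lebesgue differentiation theorem for shadows, build a measurable flow space with a quotient measure, and run the Hopf argument there with the ratio ergodic theorem. In this paper we replace all of these steps by an average over the group, weighted by the terms of the Poincar\'e series and controlled by the Cauchy--Schwarz inequality.

\subsection{Main results}

We work in the setting of~\cite{BCZZ24}. Throughout, $\Gamma \subset \mathsf{Homeo}(M)$ is a non-elementary convergence group, $\con$ is its conical limit set, and $\dist$ is a compatible metric on $\Gamma \sqcup M$. These terms are recalled in Section~\ref{sec:convergence}.

A \emph{$\kappa$-coarse-cocycle} is a function $\sigma \colon \Gamma \times M \to \Rb$ such that
$$
\limsup_{z \to x} \abs{\sigma(\alpha,z) - \sigma(\alpha,x)} \le \kappa
\quad\text{and}\quad
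\abs{\sigma(\alpha\beta,x) - \sigma(\alpha,\beta x) - \sigma(\beta,x)} \le \kappa
$$
for all $\alpha,\beta \in \Gamma$ and $x \in M$.

\begin{definition}
Let $\sigma$ be a coarse-cocycle.
\begin{enumerate}
\item $\sigma$ is \emph{proper} if $\sigma(\gamma_n,\gamma_n^+) \to +\infty$ for all sequences of distinct loxodromic elements with $\liminf \dist(\gamma_n^-,\gamma_n^+) > 0$.
\item $\sigma$ is \emph{expanding} if it is proper and has a \emph{magnitude}, meaning a function $\norm{\cdot}_\sigma \colon \Gamma \to \Rb$ such that for each $\epsilon>0$
$$
\sup\left\{ \abs{\sigma(\gamma,x) - \norm{\gamma}_\sigma} : \gamma \in \Gamma,\ x \in M,\ \dist(x,\gamma^{-1}) \ge \epsilon \right\} < +\infty.
$$
\item A \emph{$C$-coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$} is a $\Gamma$-quasi-invariant Borel probability measure $\mu$ on $M$ such that for each $\gamma \in \Gamma$
$$
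\abs{ \log \frac{d\gamma_*\mu}{d\mu} + \delta \sigma(\gamma^{-1},\cdot) } \le C \quad \mu\text{-almost everywhere.}
$$
\end{enumerate}
\end{definition}

The \emph{Poincar\'e series} and \emph{critical exponent} of an expanding coarse-cocycle are
$$
Q_\sigma(s) = \sum_{\gamma \in \Gamma} e^{-s\norm{\gamma}_\sigma}
\quad\text{and}\quad
\delta_\sigma(\Gamma) = \inf\{ s>0 : Q_\sigma(s) < +\infty\}.
$$
Two magnitudes for $\sigma$ have bounded difference, so convergence of $Q_\sigma(s)$ does not depend on which one is used.

Our first statement concerns a single cocycle. It is~\cite[Thm.\ 1.3]{BCZZ24}, with the constant $4C$ improved to $2C$.

\begin{theorem}[see Section~\ref{sec:single}]\label{thm:single}
Let $\sigma$ be an expanding coarse-cocycle and $\mu$ a $C$-coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$. If $Q_\sigma(\delta) = +\infty$, then:
\begin{enumerate}
\item The action of $\Gamma$ on $(M,\mu)$ is ergodic.
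\item Every $C$-coarse $\sigma$-Patterson--Sullivan measure $\lambda$ of dimension $\delta$ satisfies $e^{-2C}\mu \le \lambda \le e^{2C}\mu$.
\item $\mu(\con) = 1$.
\end{enumerate}
\end{theorem}

The dichotomy concerns the diagonal action on the space $M^{(2)}$ of ordered pairs of distinct points of $M$.

\begin{definition}
A \emph{coarse Gromov--Patterson--Sullivan (GPS) system} $(\sigma,\bar\sigma,G)$ consists of two proper $\kappa$-coarse-cocycles and a locally bounded function $G \colon M^{(2)} \to \Rb$ such that, for all $\gamma \in \Gamma$ and $(x,y) \in M^{(2)}$,
\begin{equation}\label{eqn:GPS}
\abs{ G(\gamma x,\gamma y) - G(x,y) - \bar\sigma(\gamma,x) - \sigma(\gamma,y) } \le \kappa.
\end{equation}
\end{definition}

Both cocycles are then expanding (Proposition~\ref{prop:GPS}). Given an invariant measure on $M^{(2)}$, call a measurable set $W$ \emph{wandering} if $\{\gamma : \gamma w \in W\}$ is finite for almost every $w \in W$. The action is \emph{conservative} if all wandering sets are null, and \emph{dissipative} if countably many wandering sets cover $M^{(2)}$. The main goal of this paper is a new proof of the following result~\cite[Thm.\ 1.8]{BCZZ24}.

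\begin{theorem}[see Section~\ref{sec:dichotomy}]\label{thm:dichotomy}
Let $(\sigma,\bar\sigma,G)$ be a coarse GPS system, and let $\mu$, $\bar\mu$ be coarse Patterson--Sullivan measures for $\sigma$, $\bar\sigma$ of the same dimension $\delta$. Then $\nu := e^{\delta \tilde G}\bar\mu \otimes \mu$ is a $\Gamma$-invariant measure on $M^{(2)}$ for some Borel function $\tilde G \colon M^{(2)} \to \Rb$. Furthermore:
\begin{enumerate}
\item If $Q_\sigma(\delta) = +\infty$, then
\begin{enumerate}
\item $\delta = \delta_\sigma(\Gamma)$,
\item $\mu(\con) = \bar\mu(\con) = 1$,
\item $\Gamma$ acts ergodically and conservatively on $(M^{(2)},\nu)$.
\end{enumerate}
\item If $Q_\sigma(\delta) < +\infty$, then
\begin{enumerate}
\item $\delta \ge \delta_\sigma(\Gamma)$,
\item $\mu(\con) = \bar\mu(\con) = 0$,
\item $\Gamma$ acts non-ergodically and dissipatively on $(M^{(2)},\nu)$.
\end{enumerate}
\end{enumerate}
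\end{theorem}

The hypothesis $\delta_\sigma(\Gamma)<+\infty$ of~\cite{BCZZ24} is omitted because it holds automatically (Lemma~\ref{lem:dimension}). Apart from basic measure theory, the only results we quote are two classical facts about convergence groups (Fact~\ref{fact:Tukia}).

\subsection{Outline of the paper}

The new argument is in Sections~\ref{sec:single} and~\ref{sec:double}, and runs as follows. Suppose $Q_\sigma(\delta) = +\infty$ and take $s$ slightly larger than $\delta$. Choose $\gamma \in \Gamma$ at random with probability proportional to $e^{-s\norm{\gamma}_\sigma}$. Independently, choose $x,x'$ with law $\bar\mu$ and $y$ with law $\mu$. The second moment bound shows that the law of $\gamma y$ is absolutely continuous with respect to $\mu$, \emph{uniformly in $s$}. Since we may take $\norm{\gamma^{-1}}_{\bar\sigma} = \norm{\gamma}_\sigma$, the same holds for $\gamma^{-1}x$ and $\bar\mu$.

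Now $(\gamma^{-1}x,y)$ and $(\gamma^{-1}x',y)$ are very likely to be close together. Their laws do not concentrate on small sets, so a fixed Borel set $A$ is unlikely to separate them. If $A$ is invariant, it is therefore unlikely to separate $(x,\gamma y)$ from $(x',\gamma y)$. The law of $\gamma y$ does not concentrate either, so a positive measure set of slices of $A$ are null or conull. Ergodicity follows quickly.

The first part of the paper (Sections~\ref{sec:convergence} to~\ref{sec:shadow}) derives the second moment bound from the definitions. The second part applies it to the conical limit set (Section~\ref{sec:conical}) and to ergodicity (Sections~\ref{sec:single} and~\ref{sec:double}), and then assembles the dichotomy (Section~\ref{sec:dichotomy}).

\subsection{Other approaches and related results}

The preliminary statements in Sections~\ref{sec:convergence} to~\ref{sec:conical} are known. Versions of them appear in~\cite[\S\S2--7]{BCZZ24}, from which we also take the definition of shadows, and we reprove only what we need. The Shadow Lemma is due to Sullivan~\cite{Sul79} and the weights to Patterson~\cite{Pat76}. Second moment bounds were used for recurrence by Aaronson--Sullivan~\cite{AS84} and Roblin~\cite{Rob03}. Our computation with pairs of shadows is the one that verifies the hypothesis of the Kochen--Stone lemma in~\cite{CZZ23,KOW23} and~\cite[\S7]{BCZZ24}. See~\cite[Thm.\ 4.1]{KZ25} for an axiomatic version of the resulting recurrence statement. The construction of $\nu$ is a direct form of the argument in~\cite[Lem.\ 9.1]{BCZZ24}, which follows Bader--Furman~\cite{BF17}.

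What we have not found in the literature is the deduction of ergodicity from the second moment bound. The proofs in~\cite{Rob03,CDST18,CZZ23,Cou23,BCZZ24}, and recently in~\cite{Miy26}, apply the Hopf argument to a flow. The closest precedent is Bader--Furman's proof of double ergodicity for hyperbolic groups by Lebesgue differentiation~\cite{BF17}. That proof is for cocompact actions on hyperbolic spaces, and the function $v$ in Section~\ref{sec:double}, which measures oscillation along slices, also appears there. Finally, the passage from continuous to measurable functions in Lemma~\ref{lem:oscillation} is in the spirit of the Hopf argument, especially of Coud\`ene's version with weak limits~\cite{Cou07}.

\part{Foundations}

\section{Convergence groups and shadows}\label{sec:convergence}

In this section we fix terminology and describe conical limit points using shadows.

Let $M$ be a compact metrizable space. We say that a sequence of homeomorphisms \emph{converges to $a$ off $b$} if it converges to the constant $a$ locally uniformly on the complement of the point $b$. A group $\Gamma \subset \mathsf{Homeo}(M)$ is a \emph{convergence group} if every sequence of distinct elements has such a subsequence. The points $a$ that arise form the \emph{limit set}, and $\Gamma$ is \emph{non-elementary} if there are at least three of them. An element $\gamma$ is \emph{loxodromic} if it fixes distinct points $\gamma^\pm$ and $\gamma^n$ converges to $\gamma^+$ off $\gamma^-$. A limit point $y$ is \emph{conical} if there are $\gamma_n \in \Gamma$ and $a \ne b$ in $M$ with $\gamma_n y \to a$ and $\gamma_n z \to b$ for all $z \in M \smallsetminus \{y\}$. The set $\con$ of conical limit points is $\Gamma$-invariant.

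\begin{fact}[{Tukia~\cite[\S2]{Tuk94}, see Thm.\ 2S and Cor.\ 2E}]\label{fact:Tukia}
Let $\Gamma$ be a non-elementary convergence group.
\begin{enumerate}
\item The limit set is perfect, and every $\Gamma$-orbit in $M$ is infinite.
\item If distinct elements $g_n$ converge to $a$ off $b$ and $a \ne b$, then $g_n$ is loxodromic for large $n$, with $g_n^+ \to a$ and $g_n^- \to b$.
\end{enumerate}
\end{fact}

A metric $\dist$ on $\Gamma \sqcup M$ is \emph{compatible} if this space is compact, $M$ inherits its given topology, $\Gamma$ inherits the discrete topology, and $\Gamma$ acts on $\Gamma \sqcup M$ (by left translation on itself) as a convergence group. In particular $\Gamma$ is countable and accumulates only on $M$. We write $B_r(p)$ for open balls, and $\gamma_n \to a$ always refers to convergence in this metric. We also set
$$
K_\epsilon := \{(x,y) \in M^2 : \dist(x,y) \ge \epsilon\},
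$$
which is a compact subset of $M^{(2)}$.

\begin{remark}
A compatible metric is part of the data in our statements. One always exists~\cite[Prop.\ 2.3]{BCZZ24}, as can be seen in the following way. The group $\Gamma$ is discrete in $\mathsf{Homeo}(M)$, hence countable. Fix a probability measure $m$ on $M$ without atoms. Embed $\Gamma \sqcup M$ equivariantly in the compact metrizable space ${\rm Prob}(M) \times (\Gamma \cup \{\infty\})$ by $\gamma \mapsto (\gamma_*m,\gamma)$ and $x \mapsto (\mathcal D_x,\infty)$, where $\mathcal D_x$ is the Dirac mass. If $\gamma_n$ converges to $a$ off $b$, and probability measures $m_n$ converge to a measure with no atom at $b$, then $(\gamma_n)_*m_n \to \mathcal D_a$. Hence the image is compact and $\Gamma$ acts on it as a convergence group.
\end{remark}

\begin{lemma}\label{lem:NS}
For each $r>0$, all but finitely many $\gamma \in \Gamma$ have the following property: if $p \in \Gamma \sqcup M$ and $\dist(p,\gamma^{-1}) \ge r$, then $\dist(\gamma p,\gamma) < r$.

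In particular, if $\gamma_n \to a \in M$ and $\gamma_n^{-1} \to b$, then $\gamma_n$ converges to $a$ off $b$.
\end{lemma}

\begin{proof}
If not, there are distinct $\gamma_n$ and points $p_n$ with $\dist(p_n,\gamma_n^{-1}) \ge r$ and $\dist(\gamma_n p_n,\gamma_n) \ge r$. We may assume that $\gamma_n$ converges to some $a$ off some $b$ on $\Gamma \sqcup M$. Since $\gamma_n M = M$, the point $b$ lies in $M$. Hence $\gamma_n = \gamma_n \cdot \id \to a$, and so $a \in M$. Since $\gamma_n \cdot \gamma_n^{-1} = \id \ne a$, we must have $\gamma_n^{-1} \to b$. Thus $p_n$ eventually stays away from $b$, so $\gamma_n p_n \to a$. This is a contradiction.
\end{proof}

For $\epsilon > 0$, the \emph{shadow} of $\gamma \in \Gamma$ is the compact set
$$
\Sc_\epsilon(\gamma) := \{ y \in M : \dist(\gamma^{-1}y,\gamma^{-1}) \ge \epsilon \} = \gamma\left(M \smallsetminus B_\epsilon(\gamma^{-1})\right).
$$
Shadows grow as $\epsilon$ decreases. For fixed $\epsilon, r>0$, Lemma~\ref{lem:NS} gives
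\begin{equation}\label{eqn:shrink}
\Sc_\epsilon(\gamma) \subset B_r(\gamma) \quad \text{for all but finitely many } \gamma.
\end{equation}

\begin{lemma}\label{lem:conical}
A point $y \in M$ is conical if and only if there is $\epsilon>0$ such that $y \in \Sc_\epsilon(\gamma)$ for infinitely many $\gamma$. In particular $\con$ is a Borel set.
\end{lemma}

\begin{proof}
Suppose $y \in \Sc_\epsilon(\gamma_n^{-1})$ for distinct $\gamma_n$. Along a subsequence, $\gamma_n y \to a$, $\gamma_n \to b$ and $\gamma_n^{-1} \to c$, where $\dist(a,b) \ge \epsilon$. By Lemma~\ref{lem:NS}, $c$ is a limit point and $\gamma_n z \to b$ for all $z \ne c$. So $y = c$, and $y$ is conical.

Conversely, let $y$ be conical, with $\gamma_n$, $a$, $b$ as in the definition. Since homeomorphisms are injective, no element occurs infinitely often among the $\gamma_n$. So along a subsequence $\gamma_n \to b' \in M$ and $\gamma_n^{-1} \to c$. Applying Lemma~\ref{lem:NS} to a point of $M \smallsetminus \{y,c\}$ gives $b' = b$. Thus $\dist(\gamma_n y,\gamma_n) \to \dist(a,b) > 0$.
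\end{proof}

\section{Cocycles and their magnitudes}\label{sec:magnitudes}

In this section we prove the three properties of magnitudes that we need. From now on, the constants implicit in $O(1)$, $\lesssim$ and $\asymp$ may depend on $\epsilon$ and on the fixed metric, cocycles, function $G$ and measures, but on nothing else.

Let $\sigma$ be a $\kappa$-coarse-cocycle. Each function $\sigma(\gamma,\cdot)$ is locally bounded, hence bounded. The coarse cocycle identity gives $\abs{\sigma(\id,x)} \le \kappa$, and therefore
\begin{equation}\label{eqn:inverse}
\abs{\sigma(\gamma,x) + \sigma(\gamma^{-1},\gamma x)} \le 2\kappa.
\end{equation}

\begin{proposition}\label{prop:GPS}
If $(\sigma,\bar\sigma,G)$ is a coarse GPS system, then $\sigma$ and $\bar\sigma$ are expanding, and their magnitudes can be chosen so that $\norm{\gamma^{-1}}_{\bar\sigma} = \norm{\gamma}_\sigma$ for all $\gamma \in \Gamma$.
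\end{proposition}

\begin{proof}
Fix $0<\epsilon \le \frac12 \diam M$. We claim that
\begin{equation}\label{eqn:dual}
\sigma(\gamma,y) = \bar\sigma(\gamma^{-1},x) + O(1) \quad\text{whenever } \dist(x,\gamma) \ge \epsilon \text{ and } \dist(y,\gamma^{-1}) \ge \epsilon.
\end{equation}
We may ignore finitely many $\gamma$. Then by Lemma~\ref{lem:NS} both $(\gamma^{-1}x,y)$ and $(x,\gamma y)$ lie in $K_{\epsilon/2}$, where $G$ is bounded. So~\eqref{eqn:GPS} gives $\bar\sigma(\gamma,\gamma^{-1}x) + \sigma(\gamma,y) = O(1)$, and the claim follows from~\eqref{eqn:inverse}.

For each $\gamma$ pick $z_\gamma \in M$ with $\dist(z_\gamma,\gamma) \ge \frac12 \diam M$, and set
$$
\norm{\gamma}_\sigma = \norm{\gamma^{-1}}_{\bar\sigma} := \sigma(\gamma,z_{\gamma^{-1}}).
$$
Taking $y = z_{\gamma^{-1}}$ in~\eqref{eqn:dual} shows that $\norm{\cdot}_{\bar\sigma}$ is a magnitude for $\bar\sigma$. Taking $x = z_\gamma$ then shows that $\norm{\cdot}_\sigma$ is a magnitude for $\sigma$.
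\end{proof}

\begin{proposition}\label{prop:magnitudes}
Let $\sigma$ be an expanding coarse-cocycle.
\begin{enumerate}
\item\label{item:proper} For each $R$, only finitely many $\gamma \in \Gamma$ have $\norm{\gamma}_\sigma \le R$.
\item\label{item:overlap} For each $\epsilon>0$ there is $L>0$ such that: if $\norm{\alpha}_\sigma \le \norm{\beta}_\sigma$ and $\Sc_\epsilon(\alpha)$ meets $\Sc_\epsilon(\beta)$, then
$$
\norm{\alpha^{-1}\beta}_\sigma \le \norm{\beta}_\sigma - \norm{\alpha}_\sigma + L.
$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of~\eqref{item:proper}]
Suppose $\norm{\gamma_n}_\sigma \le R$ for distinct $\gamma_n$. We may assume $\gamma_n \to a$ and $\gamma_n^{-1} \to b$. By Fact~\ref{fact:Tukia} there is $\alpha \in \Gamma$ with $\alpha a \ne b$, and then $g_n := \alpha\gamma_n$ is eventually loxodromic, with $g_n^+ \to \alpha a$ and $g_n^- \to b$. Since $\dist(g_n^+,\gamma_n^{-1}) \to \dist(\alpha a,b)>0$, the right-hand side of
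$$
\sigma(g_n,g_n^+) \le \sigma(\alpha,\gamma_n g_n^+) + \sigma(\gamma_n,g_n^+) + \kappa
$$
is bounded above. This contradicts properness.
\end{proof}

\begin{proof}[Proof of~\eqref{item:overlap}]
Let $y$ lie in both shadows, and put $g := \alpha^{-1}\beta$ and $z := \beta^{-1}y$. Then $g\beta^{-1} = \alpha^{-1}$ and $gz = \alpha^{-1}y$, so
\begin{equation}\label{eqn:separated}
\dist(z,\beta^{-1}) \ge \epsilon \quad\text{and}\quad \dist(gz,g\beta^{-1}) \ge \epsilon.
\end{equation}
Hence
$$
\sigma(g,z) = \sigma(\beta,z) - \sigma(\alpha,gz) + O(1) = \norm{\beta}_\sigma - \norm{\alpha}_\sigma + O(1).
$$

\noindent\emph{Case 1:} $\dist(z,g^{-1}) \ge \epsilon/2$. Then $\norm{g}_\sigma = \sigma(g,z) + O(1)$ and we are done.

\smallskip
\noindent\emph{Case 2:} $\dist(gz,g) \ge \epsilon/2$. Then by~\eqref{eqn:inverse},
$$
\norm{g^{-1}}_\sigma = \sigma(g^{-1},gz) + O(1) = \norm{\alpha}_\sigma - \norm{\beta}_\sigma + O(1)
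$$
is bounded above. By part~\eqref{item:proper}, $g$ lies in a finite set depending only on $\epsilon$.

\smallskip
\noindent\emph{Case 3:} Neither holds. Then~\eqref{eqn:separated} gives $\dist(\beta^{-1},g^{-1}) \ge \epsilon/2$ and $\dist(g\beta^{-1},g) \ge \epsilon/2$. By Lemma~\ref{lem:NS} with $p = \beta^{-1}$, again $g$ lies in a finite set depending only on $\epsilon$.

\smallskip
In the last two cases $\norm{g}_\sigma$ is bounded, which suffices because $\norm{\beta}_\sigma - \norm{\alpha}_\sigma \ge 0$.
\end{proof}

By part~\eqref{item:proper}, after adding a constant we may assume that \emph{all magnitudes are non-negative}. For a GPS system we add the same constant to both magnitudes, so that $\norm{\gamma^{-1}}_{\bar\sigma} = \norm{\gamma}_\sigma$ and $Q_{\bar\sigma} = Q_\sigma$.

\section{The Shadow Lemma and a second moment bound}\label{sec:shadow}

In this section we prove the estimate on which the rest of the paper depends. Until the end of Section~\ref{sec:single}, $\sigma$ is an expanding coarse-cocycle and $\mu$ is a coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$. We abbreviate $\norm{\cdot} = \norm{\cdot}_\sigma$ and $Q = Q_\sigma$.

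Regard $\mu$ as a measure on $\Gamma \sqcup M$ and let
$$
\omega(\epsilon) := \sup_{p \in \Gamma \sqcup M} \mu(B_\epsilon(p)).
$$
As $\epsilon \to 0$, the centers of nearly optimal balls accumulate at some point $p$, and then $\lim_{\epsilon \to 0}\omega(\epsilon) \le \mu(\{p\})$. So this limit is zero if $\mu$ has no atoms. It is always less than one, since $\mu$ is quasi-invariant and $\Gamma$ has no fixed point. Fix $\epsilon_0>0$ with $\omega(\epsilon_0)<1$.

\begin{lemma}[The Shadow Lemma]\label{lem:shadow}
Fix $0<\epsilon \le \epsilon_0$. For all $\gamma \in \Gamma$:
\begin{enumerate}
\item\label{item:mass} $\gamma_*\mu(\Sc_\epsilon(\gamma)) \ge 1 - \omega(\epsilon)$,
\item\label{item:density} $d\gamma_*\mu/d\mu \asymp e^{\delta\norm{\gamma}}$ almost everywhere on $\Sc_\epsilon(\gamma)$,
\item\label{item:size} $\mu(\Sc_\epsilon(\gamma)) \asymp e^{-\delta\norm{\gamma}}$.
\end{enumerate}
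\end{lemma}

\begin{proof}
Part~\eqref{item:mass} is immediate from the definition of shadows. If $y \in \Sc_\epsilon(\gamma)$, then $-\sigma(\gamma^{-1},y) = \sigma(\gamma,\gamma^{-1}y) + O(1) = \norm{\gamma} + O(1)$, which gives part~\eqref{item:density}. Integrating it over the shadow and using part~\eqref{item:mass} gives part~\eqref{item:size}.
\end{proof}

\begin{lemma}\label{lem:dimension}
We have $\delta>0$, and $Q(s)<+\infty$ for all $s>\delta$. Hence $\delta \ge \delta_\sigma(\Gamma)$.
\end{lemma}

\begin{proof}
Take $\epsilon = \epsilon_0$. If $\delta \le 0$, then all shadows have measure at least some $c>0$. By~\eqref{eqn:shrink}, every accumulation point of $\Gamma$ is then an atom of mass at least $c$. This is impossible: these points form a non-empty invariant subset of $M$, which is infinite by Fact~\ref{fact:Tukia}.

Next let $\Gamma_k := \{\gamma : k \le \norm{\gamma} < k+1\}$. Consider the elements of $\Gamma_k$ whose shadows contain a given point. If $\alpha$ has the least magnitude among them, then by Proposition~\ref{prop:magnitudes} they all lie in the finite set $\alpha \cdot \{g : \norm{g} \le L+1\}$. So their number is uniformly bounded, and
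$$
\sum_{\gamma \in \Gamma_k} e^{-\delta\norm{\gamma}} \asymp \sum_{\gamma \in \Gamma_k}\mu(\Sc_\epsilon(\gamma)) \lesssim 1.
$$
Thus $Q(s) \lesssim \sum_{k \ge 0} e^{-(s-\delta)k} < +\infty$ for $s>\delta$.
\end{proof}

From now on $s$ ranges over $(\delta,\delta+1]$. Define a probability measure $p_s$ on $\Gamma$ by
$$
p_s(\gamma) := \frac{e^{-s\norm{\gamma}}}{Q(s)}.
$$

\begin{proposition}\label{prop:second moment}
For each $0<\epsilon \le \epsilon_0$ there is $C_\epsilon>0$ such that
$$
\sum_{\gamma \in \Gamma} p_s(\gamma) \int_{\Sc_\epsilon(\gamma)} u \, d\gamma_*\mu \le C_\epsilon \left( \int u \, d\mu \right)^{1/2}
$$
for all $s$ and all Borel functions $u \colon M \to [0,1]$.
\end{proposition}

\begin{proof}
Let $N_s := \sum_{\gamma} e^{-(s-\delta)\norm{\gamma}} 1_{\Sc_\epsilon(\gamma)}$. By Lemma~\ref{lem:shadow}\eqref{item:density}, the left-hand side is comparable to $Q(s)^{-1}\int u N_s \, d\mu$. By Cauchy--Schwarz and $u^2 \le u$, it is enough to show that $\int N_s^2 \, d\mu \lesssim Q(s)^2$.

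Let $P$ be the set of pairs $(\alpha,\beta)$ with $\norm{\alpha} \le \norm{\beta}$ whose shadows meet. Expand the square, and use in turn $e^{-(s-\delta)\norm{\alpha}} \le 1$, Lemma~\ref{lem:shadow}\eqref{item:size} and Proposition~\ref{prop:magnitudes}\eqref{item:overlap}:
\begin{align*}
\int N_s^2 \, d\mu
&\le 2\sum_{(\alpha,\beta) \in P} e^{-(s-\delta)\norm{\beta}}\mu(\Sc_\epsilon(\beta))
\lesssim \sum_{(\alpha,\beta) \in P} e^{-s\norm{\beta}} \\
&\lesssim \sum_{(\alpha,\beta) \in P} e^{-s\norm{\alpha}} e^{-s\norm{\alpha^{-1}\beta}}
\le Q(s)^2. \qedhere
\end{align*}
\end{proof}

\part{Dynamics}

\section{The measure of the conical limit set}\label{sec:conical}

In this section we show that $\mu(\con)$ is determined by $Q(\delta)$. If $Q(\delta) = +\infty$, then $Q(s) \to +\infty$ as $s \searrow \delta$ by monotone convergence, and so
\begin{equation}\label{eqn:escape}
\lim_{s \searrow \delta} p_s(F) = 0 \quad \text{for every finite } F \subset \Gamma.
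\end{equation}
This is the only way divergence enters the proofs of recurrence and ergodicity.

\begin{proposition}\label{prop:conical}
If $Q(\delta)<+\infty$, then $\mu(\con) = 0$. If $Q(\delta) = +\infty$, then $\mu(\con) = 1$ and $\mu$ has no atoms.
\end{proposition}

\begin{proof}
If $Q(\delta)<+\infty$, then $\sum_\gamma \mu(\Sc_{\epsilon_0/k}(\gamma)) < +\infty$ for each $k \ge 1$ by the Shadow Lemma. So for each $k$, almost every point lies in only finitely many of these shadows. By Lemma~\ref{lem:conical}, $\mu(\con) = 0$.

Suppose $Q(\delta) = +\infty$. For a finite set $F \subset \Gamma$ let $U_F := \bigcup_{\gamma \notin F}\Sc_{\epsilon_0}(\gamma)$. Lemma~\ref{lem:shadow}\eqref{item:mass} and Proposition~\ref{prop:second moment} with $u = 1_{U_F}$ give
$$
(1-\omega(\epsilon_0)) \, p_s(\Gamma \smallsetminus F) \le C_{\epsilon_0} \, \mu(U_F)^{1/2}.
$$
Let $s \searrow \delta$, and then let $F$ increase to $\Gamma$. We find that $\bigcap_F U_F$ has positive measure, so $\mu(\con)>0$ by Lemma~\ref{lem:conical}.

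This applies to every coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$. If the invariant set $M \smallsetminus \con$ had positive measure, the normalized restriction of $\mu$ to it would be a counterexample. So $\mu(\con) = 1$.

Finally, a conical point lies in shadows of arbitrarily small measure, by Lemma~\ref{lem:conical}, Proposition~\ref{prop:magnitudes}\eqref{item:proper}, the Shadow Lemma and $\delta>0$. So $\mu$ has no atoms.
\end{proof}

\section{Ergodicity and uniqueness on $M$}\label{sec:single}

In this section we assume that $Q(\delta) = +\infty$ and prove Theorem~\ref{thm:single}. We need two lemmas about the probability measures
$$
\rho_s := \sum_{\gamma \in \Gamma} p_s(\gamma)\,\gamma_*\mu.
$$
The first says that they are uniformly absolutely continuous with respect to $\mu$.

\begin{lemma}\label{lem:uniform}
For each $\eta>0$ there is $\theta>0$ such that: if $u \colon M \to [0,1]$ is Borel and $\int u \, d\mu \le \theta$, then $\int u \, d\rho_s \le \eta$ for all $s$.
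\end{lemma}

\begin{proof}
Split each $\gamma_*\mu$ into its parts outside and inside $\Sc_\epsilon(\gamma)$. Lemma~\ref{lem:shadow}\eqref{item:mass} and Proposition~\ref{prop:second moment} give
$$
\int u \, d\rho_s \le \omega(\epsilon) + C_\epsilon \theta^{1/2}.
$$
Since $\mu$ has no atoms, $\omega(\epsilon) \to 0$ as $\epsilon \to 0$. Choose first $\epsilon$ and then $\theta$.
\end{proof}

The second says that a measurable function is nearly constant with respect to $\gamma_*\mu$ for most $\gamma$. We allow the function to depend on a parameter $w$.

\begin{lemma}\label{lem:oscillation}
Let $m$ be a Borel probability measure on $M$ and let $f \colon M \times M \to [0,1]$ be Borel. Then
$$
D_s(f) := \sum_{\gamma \in \Gamma} p_s(\gamma) \iiint \abs{f(\gamma z,w) - f(\gamma z',w)} \, d\mu(z)\,d\mu(z')\,dm(w)
$$
tends to zero as $s \searrow \delta$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $\theta$ be given by Lemma~\ref{lem:uniform}. Choose a continuous function $g \colon M \times M \to [0,1]$ within $\theta$ of $f$ in $L^1(\mu \otimes m)$. Setting $u(z) := \int \abs{f(z,w) - g(z,w)} \, dm(w)$, we get
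$$
D_s(f) \le D_s(g) + 2\int u \, d\rho_s \le D_s(g) + 2\eta.
$$

Choose $r>0$ so that $\omega(r) \le \eta$, and so that $\abs{g(z,w) - g(z',w)} \le \eta$ whenever $\dist(z,z') < 2r$. By Lemma~\ref{lem:NS}, all but finitely many $\gamma$ map $M \smallsetminus B_r(\gamma^{-1})$, a set of measure at least $1-\eta$, into $B_r(\gamma)$. For these $\gamma$ the triple integral in $D_s(g)$ is at most $3\eta$. So by~\eqref{eqn:escape}, $\limsup_{s \searrow \delta} D_s(f) \le 5\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Since $\Gamma$ is countable, ergodicity can be tested on strictly invariant Borel sets. Let $A \subset M$ be such a set and let $f(z,w) := 1_A(z)$. Then $D_s(f) = 2\mu(A)(1-\mu(A))$ for every $s$. So $\mu(A) \in \{0,1\}$ by Lemma~\ref{lem:oscillation}, which proves (1). Part (3) is contained in Proposition~\ref{prop:conical}.

For (2), note that $\frac12(\mu+\lambda)$ is also a coarse $\sigma$-Patterson--Sullivan measure of dimension $\delta$, so it is ergodic by (1). If $\mu(E) = 0$, this measure gives the invariant set $\Gamma E$ mass at most $\frac12$, and hence mass zero. Thus $\lambda \ll \mu$, and likewise $\mu \ll \lambda$. Let $h := d\lambda/d\mu$. For each $\gamma \in \Gamma$,
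$$
h \circ \gamma = h \cdot \frac{d\gamma^{-1}_*\lambda}{d\lambda} \left( \frac{d\gamma^{-1}_*\mu}{d\mu} \right)^{-1} \le e^{2C} h
$$
almost everywhere. As $\int h \, d\mu = 1$, the set $\{h \le 1\}$ has positive measure, so its translates cover almost all of $M$. Hence $\lambda \le e^{2C}\mu$. The other inequality follows by symmetry.
\end{proof}

\section{Ergodicity on $M^{(2)}$}\label{sec:double}

In this section we prove ergodicity of the product measure by applying Lemma~\ref{lem:oscillation} to $\bar\mu$ and Lemma~\ref{lem:uniform} to $\mu$.

\begin{theorem}\label{thm:double}
In the setting of Theorem~\ref{thm:dichotomy}, if $Q_\sigma(\delta) = +\infty$, then $\Gamma$ acts ergodically on $(M^2,\bar\mu \otimes \mu)$, and hence on $(M^{(2)},\bar\mu \otimes \mu)$.
\end{theorem}

\begin{proof}
Let $f$ be the indicator function of an invariant Borel set $A \subset M^2$. Define $a(y) := \int f(x,y) \, d\bar\mu(x)$ and
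$$
v(y) := \iint \abs{f(x,y) - f(x',y)} \, d\bar\mu(x)\,d\bar\mu(x') = 2a(y)(1-a(y)).
$$
Let $p_s$ and $\rho_s$ be associated to $\sigma$ and $\mu$. Invariance gives $f(x,\gamma y) = f(\gamma^{-1}x,y)$, so
$$
\int v \, d\rho_s = \sum_{\gamma \in \Gamma} p_s(\gamma) \iiint \abs{f(\gamma^{-1}x,y) - f(\gamma^{-1}x',y)} \, d\bar\mu(x)\,d\bar\mu(x')\,d\mu(y).
$$
Since $\norm{\gamma}_\sigma = \norm{\gamma^{-1}}_{\bar\sigma}$, the number $p_s(\gamma)$ is also the weight that $\bar\sigma$ assigns to $\gamma^{-1}$. So the right-hand side is exactly the quantity $D_s(f)$ of Lemma~\ref{lem:oscillation} for $\bar\sigma$ and $\bar\mu$, with $m = \mu$. Therefore
\begin{equation}\label{eqn:v}
\lim_{s \searrow \delta} \int v \, d\rho_s = 0.
\end{equation}

Suppose that $v>0$ holds $\mu$-almost everywhere. Then $\mu(\{v<t\}) \to 0$ as $t \searrow 0$, so Lemma~\ref{lem:uniform} provides $t>0$ with $\rho_s(\{v<t\}) \le \frac12$ for all $s$. This gives $\int v \, d\rho_s \ge t/2$, contradicting~\eqref{eqn:v}.

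Hence one of the sets $\{a = 0\}$ and $\{a = 1\}$ has positive $\mu$-measure. Both are $\Gamma$-invariant, because $A$ is invariant and $\bar\mu$ is quasi-invariant. By Theorem~\ref{thm:single}(1), one of them has full measure. By Fubini's theorem, $A$ is null or conull.
\end{proof}

\section{Proof of the dichotomy}\label{sec:dichotomy}

In this section we finish the proof of Theorem~\ref{thm:dichotomy}. Lemma~\ref{lem:dimension} gives $\delta>0$ and $\delta \ge \delta_\sigma(\Gamma)$, while $Q_\sigma(\delta) = +\infty$ forces $\delta \le \delta_\sigma(\Gamma)$. This proves (a) in both cases. Since $Q_{\bar\sigma} = Q_\sigma$, Proposition~\ref{prop:conical} proves (b) in both cases. It remains to construct $\nu$ and to prove (c).

\subsection{The invariant measure}

As $G$ need not be measurable, let $H$ be its upper semicontinuous envelope, a locally bounded Borel function. By the coarse continuity of $\sigma$ and $\bar\sigma$, it satisfies~\eqref{eqn:GPS} with $3\kappa$ in place of $\kappa$. Let $\nu_0 := e^{\delta H}\bar\mu \otimes \mu$ on $M^{(2)}$. Then
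$$
\frac{d\gamma_*\nu_0}{d\nu_0}(x,y) = e^{\delta H(\gamma^{-1}x,\gamma^{-1}y) - \delta H(x,y)} \, \frac{d\gamma_*\bar\mu}{d\bar\mu}(x) \, \frac{d\gamma_*\mu}{d\mu}(y)
$$
is almost everywhere at most a constant $D$ independent of $\gamma$. So $h := \sup_{\gamma} d\gamma_*\nu_0/d\nu_0$ has a Borel version with values in $[1,D]$. The measure $\nu := h\nu_0$ is the smallest measure dominating every $\gamma_*\nu_0$. Since $\Gamma$ permutes these measures, $\nu$ is invariant. It has the required form, with $\tilde G := H + \delta^{-1}\log h$.

Note that $\nu$ and $\bar\mu \otimes \mu$ have the same null sets in $M^{(2)}$. We use the following observation in both cases.

\begin{observation}\label{obs:wandering}
If $\Gamma$ acts ergodically on $(M^{(2)},\nu)$ and a measurable set $W$ contains infinitely many disjoint sets of positive measure, then $W$ is not wandering.
\end{observation}

\begin{proof}
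By ergodicity, almost every orbit meets each of these sets.
\end{proof}

\subsection{Divergent case}

The action is ergodic by Theorem~\ref{thm:double}. By Proposition~\ref{prop:conical}, $\nu$ has no atoms, so Observation~\ref{obs:wandering} applies to every set of positive measure. Hence the action is conservative.

\subsection{Convergent case}

If $\gamma^{-1}(x,y) \in K_{\epsilon}$, then by the triangle inequality $x$ or $y$ lies in $\Sc_{\epsilon/2}(\gamma)$. For almost every $(x,y)$ neither point is conical, so by Lemma~\ref{lem:conical} this happens for only finitely many $\gamma$. Thus every $K_\epsilon$ is wandering. The sets $K_{1/n}$ cover $M^{(2)}$, so the action is dissipative.

The supports of $\mu$ and $\bar\mu$ are compact and invariant, and hence infinite by Fact~\ref{fact:Tukia}. So we can choose a non-isolated point $y$ of $\supp\mu$ and a point $x \ne y$ of $\supp\bar\mu$. Take open sets $U \ni x$ and $V \ni y$ with $U \times V \subset K_\epsilon$ for some $\epsilon>0$. Then $V$ contains infinitely many disjoint open sets $V_n$ meeting $\supp\mu$. The sets $U \times V_n$ are disjoint, have positive measure, and lie in the wandering set $K_\epsilon$. By Observation~\ref{obs:wandering}, the action is not ergodic. \qed

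\end{document}
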